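\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\CB}{{\mathbf C}}
\newcommand{\NB}{{\mathbf N}}
\newcommand{\ZB}{{\mathbf Z}}
\newcommand{\GC}{{\mathcal G}}
\newcommand{\LC}{{\mathcal L}}
\newcommand{\EC}{{\mathcal E}}
\newcommand{\SR}{{}^*\!R}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}

\begin{document}

\title{Restriction of $p'$-degree characters to parabolic subgroups}
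\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giannelli, Kleshchev, Navarro and Tiep showed that, for odd $q$, every odd-degree irreducible character of $GL_n(q)$ has a unique odd-degree constituent on the stabilizer of a line. We determine all triples $(G,P,p)$ with the analogous property, where $G$ is a finite reductive group of simple type, $P$ is a parabolic subgroup and $p$ is any prime. We also determine when the resulting map is a bijection. In particular, the theorem for $GL_n(q)$ has an exact analogue for every prime not dividing $q$, and there are further natural correspondences in types $D_n$ and $E_6$.
\end{abstract}

\maketitle

\section{Introduction}
A bijection between characters of a finite group $G$ and characters of a subgroup $H$ is especially useful when it can be read off from restriction. It then preserves fields of values and commutes with the automorphisms of $G$ that stabilize $H$. Let $p$ be a prime, and write $\Irr_{p'}(G)$ for the set of irreducible characters of $G$ of degree prime to $p$. The McKay conjecture, proved in \cite{MS} for $p=2$ and in \cite{CS} in general, gives $|\Irr_{p'}(G)|=|\Irr_{p'}(H)|$ whenever $H$ contains a Sylow $p$-normalizer, but it supplies no bijection of this kind. We use the terminology of \cite{GKNT}.

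\begin{defi}
{\rm The subgroup $H$ is {\em $p$-restriction good} in $G$ if, for each $\chi\in\Irr_{p'}(G)$, the restriction $\chi_H$ has exactly one irreducible constituent $\chi^*$ of $p'$-degree, counting multiplicities. It is {\em $p$-restriction canonical} if moreover $\chi\mapsto\chi^*$ is a bijection $\Irr_{p'}(G)\to\Irr_{p'}(H)$.}
\end{defi}

Our starting point is the following result.

\begin{thm}\label{old}{\rm \cite[Theorems A, B]{GKNT}}
For $q$ odd and $n>1$, the stabilizer of a line is $2$-restriction good in $GL_n(q)$. If $n$ is odd, it is $2$-restriction canonical in both $GL_n(q)$ and $SL_n(q)$.
\end{thm}

It is remarked in \cite{GKNT} that this fails for $GL_3(2)$, and that no analogue seemed to hold for odd $p$. Later work on restriction has concentrated on Weyl groups: see \cite{INOT,BGO} for $\SSS_{n-2^k}<\SSS_n$, \cite{GLM} for $\SSS_{n-1}<\SSS_n$ at odd primes, and \cite{APS2} for $W(B_{n-1})<W(B_n)$. Canonical McKay bijections for linear and unitary groups at $p=3$ were constructed in \cite{GTT}. We know of no extension of Theorem \ref{old} to other primes, types or parabolic subgroups. Here we settle all these cases.

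Let $\GC$ be a connected reductive group in characteristic $r>0$ with simple derived subgroup, let $F$ be a Steinberg endomorphism, and let $G=\GC^F$, a group over $\FF_q$. There is no hypothesis on $q$, the center or the isogeny type. Let $P$ be a proper parabolic subgroup of $G$, with Levi subgroup $L$. Types written without a superscript are untwisted. For $p\ne r$, let $d$ be the least positive integer such that
$$p \mid 1+q+\dots+q^{d-1}.$$
Thus $d=p$ if $p\mid q-1$, and otherwise $d$ is the order of $q$ modulo $p$. We count $1$ as a power of $p$.

\begin{thmA}
The subgroup $P$ is $p$-restriction canonical in $G$ if and only if one of the following holds.
\begin{enumerate}[\rm(i)]
\item $p\ne r$, $G$ has type $A_{n-1}$, $L$ has type $A_{n-2}$, and $(n-1)/d$ is a sum of distinct powers of $p$.
\item $p\ne r$, $G$ has type $D_n$ with $n\ge5$ odd, $L$ has type $A_{n-1}$, and $n/d$ is a power of $p$.
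\item $G$ has type $E_6$, $L$ has type $D_5$, and $p\mid q^4+1$.
\item $p=r$, $P$ is a Borel subgroup, and either $G$ has type $A_1(2)$, ${}^2A_2(2)$, ${}^2B_2(2)$ or ${}^2G_2(3)$, or $G=PGL_2(3)\times\ZB(G)$.
\end{enumerate}
\end{thmA}

For $p=2$, the numerical condition in (i) says that $n$ is odd, as in Theorem \ref{old}. For a small example with $p=3$, the characters of $GL_3(2)$ of $3'$-degree restrict to $\SSS_4$ as $1$, $\;7=1+3+3$ and $8=2+3+3$.

Next, let $W$ be the Weyl group of the $BN$-pair of $G$, with its set $\Delta$ of nodes numbered as in Bourbaki. Let $W_J$ be the Weyl group of $L$, and put $I=\Delta\setminus J$. We say that $G$ satisfies (Sp) if $q\equiv3\pmod 4$ and $G=Sp_{2n}(q)\ZB(G)$ for some $n\ge1$.

\begin{thmB}
\begin{enumerate}[\rm(i)]
\item If $p$ is odd or $p=r$, then $P$ is $p$-restriction good if and only if it is $p$-restriction canonical.
\item Let $q$ be odd, and suppose that $G$ neither satisfies {\rm(Sp)} nor has type ${}^2G_2$. Then $P$ is $2$-restriction good if and only if it occurs in the following table.
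$$\begin{array}{l|l}
W & \text{parabolic subgroups}\\ \hline
A_{n-1} & I=\{1\},\ \{n-1\};\quad I=\{a\},\ a \text{ odd},\ n=2^k\\
B_n,\ n\ge2 & I=\{1\};\quad I=\{n\},\ n\in\{2^k,2^k+1\};\\
 & I=\{a\},\ \{a,n\},\ a\text{ odd},\ n=2^k\\
D_n,\ n\ge4 & I=\{1\};\quad I=\{n-1\},\ \{n\},\ n\in\{2^k,2^k+1\};\\
 & I=\{a\},\ a<n/2\text{ odd},\ n=2^k;\quad J=A_2,\ n=4\\
G_2 & |I|=1\\
E_6 & J=D_5\\
E_7 & J=E_6
\end{array}$$
\item If $G$ satisfies {\rm(Sp)}, then $P$ is $2$-restriction good if and only if $n=2^k\ge2$ and $L=GL_n(q)\ZB(G)$. In type ${}^2G_2$, it never is.
\end{enumerate}
\end{thmB}

The entries with $I=\{1\}$ give the following immediate consequence.

\begin{corC}
Let $q$ be odd. The stabilizer of a (singular) line is $2$-restriction good in $SL_n(q)$, $SU_n(q)$ and $GU_n(q)$ for $n\ge3$, and in $SO^{(\pm)}_n(q)$ for $n\ge7$. In $Sp_{2n}(q)$, it is so precisely when $q\equiv1\pmod4$.
\end{corC}

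The tabulated data used below are unipotent degrees \cite[\S13.9]{C}, two branching tables from \cite{Al}, relative Weyl groups from \cite{BMM}, and a few facts from \cite{At}.

\section{Restriction to a parabolic subgroup}
We abbreviate $p$-restriction good and canonical to {\em good} and {\em canonical}. A {\em $p'$-character} or {\em $p'$-constituent} is always irreducible, of degree prime to $p$. In the first two lemmas, $G$ is any finite group.

\begin{lem}\label{over}
Let $H\le K\le G$. If $H$ is good in $G$, then so is $K$. If in addition $p\nmid|G:H|$, then $\chi\mapsto\chi^*$ is surjective. If $H$ is canonical in $G$, then $p\nmid|G:H|$ and $K$ is canonical in $G$.
\end{lem}

\begin{proof}
A character whose degree is prime to $p$ has a $p'$-constituent. Applying this to restrictions from $K$ to $H$, and to characters induced from $H$ to $G$, gives the first two claims. If $H$ is canonical, then $1_G$ is the only $p'$-constituent of $(1_H)^G$, so $|G:H|\equiv1\pmod p$. The map for $K$ is then surjective, and it is injective because the map for $H$ factors through it.
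\end{proof}

\begin{lem}\label{normal}
Let $N\lhd G=NH$ and $M=N\cap H$. Suppose that $G/N$ is an abelian $p'$-group, or that $G=N(H\cap\ZB(G))$. Then $H$ is canonical in $G$ if and only if $M$ is canonical in $N$.
\end{lem}

\begin{proof}
The second case is clear. In the first, we may assume that $\ell=|G:N|$ is prime. The $p'$-characters of $G$ and $N$ fall into clusters of two kinds: one character of $G$ over $\ell$ characters of $N$, or $\ell$ extensions of one character of $N$. The same holds for $H$ and $M$.

Let $\pi$ restrict from $G$ to $H$, or from $N$ to $M$, and then discard the constituents of degree divisible by $p$. It commutes with restriction and induction between the two levels, and with the actions of $\Irr(G/N)$ and $G/N$. So if $\pi$ is a bijection on one level, it matches clusters of the same kind. As $\pi$ annihilates no $p'$-character, it is a bijection on the other level too.
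\end{proof}

We return to the groups of the Introduction. Let $G_{sc}$ be the corresponding simply connected group, and $G_0$ its image in $G$. Then $G/G_0\ZB(G)$ is abelian of order dividing $|\ZB(G_{sc})|$. Being canonical passes to central quotients, so Lemma \ref{normal} gives the following.
\begin{equation}\label{isog}
\parbox{0.84\textwidth}{If $p\nmid|\ZB(G_{sc})|$, and $P$ is canonical for one group with $[\GC,\GC]$ simply connected, then it is canonical for all groups of that type.}
\end{equation}

Fix a Borel subgroup $B=U_0T$, with root subgroups $X_\gam$. For $K\subseteq\Delta$, write $P_K=U_KL_K$ for the standard parabolic subgroup, and let $P=P_J=UL$. Let $S\in\Syl_p(L)$ and $T_p\in\Syl_p(T)$. We denote dual groups by a star and Harish-Chandra restriction by $\SR^G_L$.

\begin{lem}\label{stein}
Let $p\ne r$. Then $P$ is good if and only if $\CB_U(S)=1$ and $\SR^G_L\chi$ has exactly one $p'$-constituent for each $\chi\in\Irr_{p'}(G)$. If $\CB_U(S)=1$, then all $p'$-characters of $P$ are trivial on $U$, and $\chi(1)\equiv\SR^G_L\chi(1)\pmod p$ for all $\chi\in\Irr(G)$.
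\end{lem}

\begin{proof}
By the Glauberman correspondence \cite[(13.1)]{Is}, $\CB_U(S)=1$ if and only if $1_U$ is the only $S$-invariant member of $\Irr(U)$. This gives the last sentence.

The Steinberg character $\mathrm{St}$ restricts to $U$ as $|L|_r$ times the regular character. So the part of $\mathrm{St}_P$ over the orbit of an $S$-invariant $\theta\in\Irr(U)$ has degree $|L|_r|P:P_\theta|\theta(1)^2$, which is prime to $p$. Hence $\CB_U(S)\neq1$ forces $\mathrm{St}_P$ to have two $p'$-constituents.
\end{proof}

A Gelfand--Graev character of $G$ has exactly one constituent in each rational series $\EC(G,s)$. Its Alvis--Curtis dual is, up to sign, a {\em semisimple} character $\sigma^G_s\in\EC(G,s)$, of degree $|G^*:\CB_{G^*}(s)|_{r'}$. If $s$ is regular, then $\sigma_s^G$ itself occurs in a Gelfand--Graev character. Harish-Chandra restriction preserves Gelfand--Graev characters, and is compatible with duality and with series; see \cite[Chapters 8, 14]{DM} and \cite{DLM}. Hence
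\begin{equation}\label{ss}
\SR^G_L\sigma^G_s=\sum_t\sigma_t^L,
\end{equation}
where $t$ runs over the $L^*$-classes in $s^{G^*}\cap L^*$. Call an element {\em $p$-central} if it centralizes a Sylow $p$-subgroup. From \eqref{ss} we obtain:

\begin{lem}\label{fusion}
Let $p\ne r$, and let $P$ be good. Suppose that $t,t'\in L^*$ are semisimple, $p$-central in both $L^*$ and $G^*$, and $G^*$-conjugate. Then they are $L^*$-conjugate.\qed
\end{lem}

\begin{lem}\label{roots}
Let $p\mid q-1$. Then $\CB_{X_\gam}(T_p)=1$ for every root $\gam$, unless $p=2$ and either $G$ has type ${}^2G_2$, or $G$ satisfies {\rm(Sp)} and $\gam$ is long.
\end{lem}

\begin{proof}
We may take $\gam$ simple. The torus of $\langle X_{\pm\gam}\rangle$ suffices if $p$ is odd, if $q\equiv1\pmod4$, or if this subgroup has type ${}^2A_2(q)$ or $A_1(q^2)$. In the other cases, $X_\gam$ is the additive group of a field, and we need an element of $T$ acting on it as $-1$. The torus of a suitable adjacent node contains one, unless $\gam$ is a long root of $C_n$, $n\ge1$. In that case $T$ induces all nonzero scalars, unless $G=Sp_{2n}(q)\ZB(G)$.
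\end{proof}

For $\theta\in\Irr(T)$, let $W(\theta)$ and $W_J(\theta)$ be its stabilizers. The group $W(\theta)$ has a normal subgroup $W^\circ(\theta)$ generated by reflections, coming from the connected centralizer of the element of $T^*$ dual to $\theta$. The quotient is abelian, of order dividing $|\ZB(\GC):\ZB(\GC)^\circ|$; see \cite[2.4, 13.14]{DM}. The passage to the principal series in the next result is in the spirit of \cite{MS}.

\begin{pro}\label{weyl}
Suppose that $p\mid q-1$, $\CB_U(S)=1$ and $\CB_{U_0\cap L}(T_p)=1$. By Lemma \ref{roots}, the last two conditions hold outside the exceptions listed there. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $P$ is good in $G$.
\item $T\rtimes W_J$ is good in $T\rtimes W$.
\item Each $W$-orbit of $p'$-length on $\Irr(T)$ contains a unique $W_J$-orbit of $p'$-length, and for $\theta$ in that orbit, $W_J(\theta)$ is good in $W(\theta)$.
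\end{enumerate}
If these hold, $p\nmid|W:W_J|$, and each $W_J(\theta)$ in {\rm(iii)} is canonical in $W(\theta)$, then $P$ is canonical.
\end{pro}

\begin{proof}
As in Lemma \ref{stein}, the degree of a character of $G$ or $L$ is congruent modulo $p$ to the degree of its Harish-Chandra restriction to $T$. So all $p'$-characters lie in the principal series.

The constituents $\chi_\phi$ of $R^G_T\theta$ are labelled by $\phi\in\Irr(W(\theta))$, and $\chi_\phi$ has multiplicity $\phi(1)$. By the Comparison Theorem, the part of $\SR^G_L\chi_\phi$ in the series of $\theta$ decomposes as $\phi_{W_J(\theta)}$ does; see \cite[Theorem 5.9]{HL} and \cite[\S3.2]{GM}. Thus
$$\chi_\phi(1)\equiv|W:W(\theta)|\phi(1)\pmod p,$$
and similarly for $L$. By Lemma \ref{stein}, (i) is equivalent to (iii). By Clifford theory, so is (ii).

Under the additional assumptions, $\chi^*$ determines the orbit of $\theta$ and then $\phi$. Also $|G:P|\equiv|W:W_J|\pmod p$, so Lemma \ref{over} gives surjectivity.
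\end{proof}

We record some stabilizers for $G$ of type $A_{n-1}$ and $p\mid q-1$. Let $\zeta\in\Irr(\FF_q^\times)$ have order $p$, and let $x\not\equiv y$ and $jx+(n-j)y\equiv0\pmod p$. Then $\prod_{i\le j}\zeta(t_i)^x\prod_{i>j}\zeta(t_i)^y$ is a character of the diagonal torus of $PGL_n(q)$, which we pull back to $T$. Restricting it to $SL_n(q)$ shows that its stabilizer is $\SSS_j\times\SSS_{n-j}$, unless $p=2$ and $n=2j$. Hence
\begin{equation}\label{theta}
\parbox{0.84\textwidth}{$W(\theta)=\SSS_j\times\SSS_{n-j}$ occurs if $p=2$ and $\binom nj$ is odd, and also if $j=1$ and $p\nmid n$.}
\end{equation}

\section{Odd-degree characters in odd characteristic}
In this section $p=2\ne r$. We use two known results. The subgroup $\SSS_{n-1}$ is good in $\SSS_n$, and is canonical if $n$ is odd \cite{APS1}. If $n=2^k$, then the odd-degree characters of $\SSS_n$ are labelled by the hooks, and a Sylow $2$-subgroup is canonical \cite[Lemma 3.1, Theorem 3.2]{G}.

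We identify characters of $\SSS_n$ with partitions, put $V_n=(n-1,1)$ and $V_1=0$, and write $n_2$ for the $2$-part of $n$.

\begin{lem}\label{young}
If $n$ is even, then a good proper Young subgroup of $\SSS_n$ has exactly two orbits, both of odd length. The converse holds if $n=2^k$.
\end{lem}

\begin{proof}
If the orbits have lengths $a_1,\dots,a_t$, then $V_n$ restricts to $(t-1)\cdot1+\sum V_{a_i}$. This gives the first claim.

Now let $a+b=n=2^k$ with $a,b$ odd. The sum $\Lambda V_n$ of the $n$ hook characters restricts to $2\,\Lambda V_a\otimes\Lambda V_b$. The numbers $a-1$ and $b-1$ together have $k-1$ nonzero binary digits. By Lucas' theorem, the restriction has $2\cdot2^{k-1}=n$ odd-degree constituents. Each hook contributes at least one, hence exactly one.
\end{proof}

\begin{lem}\label{subsets}
Let $n=a+b$ with $a,b\ge1$. Suppose that whenever $\binom nj$ is odd, $\SSS_a\times\SSS_b$ has exactly one orbit of odd length on $j$-subsets, and the corresponding stabilizer is good in $\SSS_j\times\SSS_{n-j}$. Then either $\min(a,b)=1$, or $n=2^k$ and $a$ is odd.
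\end{lem}

\begin{proof}
Let $n$ be odd, say with $a$ even. Taking $j=1$ shows that $\SSS_a\times\SSS_{b-1}$ is good in $\SSS_{n-1}$, so $b=1$ by Lemma \ref{young}.

Let $n$ be even. Taking $j=0$ shows that $\SSS_a\times\SSS_b$ is good and that $a,b$ are odd. Put $m=n_2$ and $N=n-m$, and assume $N>0$. The residues $a_0,b_0$ of $a,b$ modulo $m$ have sum $m$, and $\binom a{a_0}\binom b{b_0}$ is odd. Taking $j=m$ shows that $\SSS_{a-a_0}\times\SSS_{b-b_0}$ is good in $\SSS_N$. By Lemma \ref{young}, we may assume that $b=b_0<m$.

Suppose that $b\ge3$, and put $c=m-b$. The partitions $\lam=(N,m-1,1)$, $\mu_1=(N-1,c+1)$ and $\mu_2=(N-2,c+1,1)$ have degrees
\begin{gather*}
\binom{N+m}{m}\frac{(N-m+2)(m-1)}{N+2},\qquad \binom{N+c}{c}\frac{N-c-1}{c+1},\\
\binom{N+c}{c}\frac{(N-c-2)(N-1)}{c+2}.
\end{gather*}
These are odd, because $4\mid m$, $2m\mid N$, and $c<m-1$ is odd. By Pieri's rule, the restriction of $\lam$ contains both $\mu_1\otimes(b)$ and $\mu_2\otimes(b)$, a contradiction.
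\end{proof}

For $W$ of type $A_{n-1}$, $B_n$ or $D_n$, write $W=E\rtimes\SSS_n$, where $E$ is the group of sign changes (trivial in type $A$). The characters of $E$ are labelled by subsets $X$ of $\{1,\dots,n\}$ in type $B$, and by pairs $\{X,X^c\}$ in type $D$. A {\em halving} is such a pair with $|X|=n/2$. The number of halvings is odd exactly when $n=2^k$.

\begin{pro}\label{nec}
Let $W$ be of classical type. If $T\rtimes W_J$ is good in $T\rtimes W$, then $I$ is as in Theorem {\rm B(ii)}. In types $B$ and $D$, it suffices that $W_J$ be good in $W$.
\end{pro}

\begin{proof}
(a) In type $A$, maximal subgroups are handled by \eqref{theta} and Lemma \ref{subsets}. If $|I|>1$, then $n$ is odd by Lemma \ref{young}, and $I=\{1,n-1\}$ by Lemma \ref{over}. Then $W_J$ has two fixed points on $\SSS_n/\SSS_{n-1}$, which contradicts Proposition \ref{weyl}(iii).

\smallskip
(b) Let $W=W(B_n)$. If $n=2^k$, applying Lemma \ref{young} to the image of $W_J$ in $\SSS_n$ gives the list. Assume that $n$ is not a power of $2$. If $a\in I$ and $a<n$, then $W(B_a)\times W(B_{n-a})$ is good in $W$. By Clifford theory over $E$, this is the hypothesis of Lemma \ref{subsets}. So $I\subseteq\{1,n-1,n\}$.

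The bipartition $((n-j),(j))$ has degree $\binom nj$, and restricts to $\SSS_n$ as the permutation character on $j$-subsets. For $j=n_2$, it has odd degree and contains $1_{\SSS_{n-1}}$ twice. Thus $\SSS_{n-1}\times W(B_1)$ is not good. This excludes $n-1\in I$ and $\{1,n\}\subseteq I$.

It remains to treat $W_J=\SSS_n$ when $n-1$ is not a power of $2$ either. If $n$ is even, take $j=n_2$, and the constituents $(n)$ and $(n-1,1)$. If $n\equiv1\pmod4$, take $j=(n-1)_2$, and the constituents $(n)$ and $(n-2,2)$. If $n\equiv3\pmod4$, the bipartition $((n-4,1),(3))$ has constituents $(n-2,1,1)$ and $(n-3,2,1)$. All these characters have odd degree.

\smallskip
(c) Let $W=W(D_n)$. Odd-degree characters of $W(B_n)$ restrict irreducibly to $W$, so $W_J$ is good in $W(B_n)$. If $n$ is not a power of $2$, then (b) gives the list.

Let $n=2m=2^k$. By Lemma \ref{young}, up to conjugacy in $W(B_n)$, we have $W_J=\SSS_n$, or $\SSS_a\times W(D_b)$ with $b\geq3$, or $\SSS_a\times\SSS_b$, where $a,b$ are odd. For a hook $\lam\vdash m$, the character $\{\lam,\lam\}^+$ has odd degree, and is induced from the stabilizer of a halving. For $\lam=(m)$, it has a basis of $E$-eigenvectors indexed by the halvings and permuted by $\SSS_n$.

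If $W_J=\SSS_a\times W(D_b)$ with $b<m$, consider the halvings in which one part contains no point, or exactly one point, of the last $b$. They give constituents of degrees $1$ and $b$. If $W_J=\SSS_a\times\SSS_b$ with $a,b\ge3$, there are at least two orbits on halvings, so the trivial character occurs twice.

Finally, let $W_J=\SSS_{n-1}$ with $n\ge8$, and take $\lam=(m-1,1)$. The restriction is induced from the character $\lam\otimes((m-1)+(m-2,1))$ of $\SSS_m\times\SSS_{m-1}$. Each of the two summands contributes the odd-degree character $(n-4,2,1)$. So $W_J$ is not good in these cases.
\end{proof}

\begin{lem}\label{stab}
Let $Y\le\SSS_n$ have odd index and contain a Young subgroup that contains $[Y,Y]$. Let $H=\SSS_a\times\SSS_{n-a}$, where $a=1$, or $n=2^k$ and $a$ is odd. Let $D\in\Syl_2(H)$.
\begin{enumerate}[\rm(i)]
\item $Y$ is a direct product of groups $\SSS_m$ and $\SSS_m\wr\SSS_2$ on disjoint sets.
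\item $D$ fixes exactly one point of $\SSS_n/Y$.
\item If $D\le Y$, then $Y\cap H$ is good in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $Y_0$ be generated by the transpositions in $Y$. Then $Y/Y_0$ is an abelian subgroup of odd index in $\NB_{\SSS_n}(Y_0)/Y_0$, which is a product of symmetric groups $\SSS_c$. Sylow $2$-subgroups of symmetric groups are self-normalizing, so $Y/Y_0$ is a Sylow $2$-subgroup. Hence each $c\le3$, and (i) follows.

(ii) In both cases, $D$ is a Sylow $2$-subgroup of a point stabilizer $\SSS_{n-1}$. Being self-normalizing there, it fixes one point in each $\SSS_{n-1}$-orbit of odd length, and no others. The $\SSS_{n-1}$-orbits on $\SSS_n/Y$ have lengths $|\SSS_n:Y|\,n_i/n$, where the $n_i$ are the orbit lengths of $Y$. As $n!/\prod n_i!$ is odd, exactly one $n_i$ has $2$-part $n_2$.

(iii) Odd-degree characters of $\SSS_m\wr\SSS_2$ restrict irreducibly to $\SSS_m\times\SSS_m$. So the case $a=1$ follows from (i) and \cite{APS1}. If $n=2m=2^k>2$, then $Y$ is transitive, so it is $\SSS_n$ or $\SSS_m\wr\SSS_2$. In the latter case $D$ is transitive on one half, so $Y\cap H=\SSS_m\times\SSS_{a'}\times\SSS_{b'}$ with $a',b'$ odd. Now apply Lemma \ref{young}.
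\end{proof}

\begin{pro}\label{suff}
If $W$ is of classical type and $I$ is as in Theorem {\rm B(ii)}, then $T\rtimes W_J$ is good in $T\rtimes W$.
\end{pro}

\begin{proof}
Let $\chi\in\Irr_{2'}(T\rtimes W)$. The constituents of $\chi_T$ form an orbit of odd length, so they are fixed by the normal $2$-subgroup $E$. Hence the constituents $\xi=(\theta,\epsilon)$ of $\chi_{TE}$ are linear, and form an $\SSS_n$-orbit of odd length.

Consider their stabilizers $Y_\theta$, $Y_\epsilon$ and $Y=Y_\theta\cap Y_\epsilon$ in $\SSS_n$. The image of $W^\circ(\theta)$ is a Young subgroup containing $[Y_\theta,Y_\theta]$, and $Y_\epsilon$ has a Young subgroup of index at most $2$. So Lemma \ref{stab} applies to $Y_\theta$ and to $Y$. The Clifford correspondent of $\chi$ over $\xi$ is given by some $\phi\in\Irr_{2'}(Y)$.

\smallskip
(a) Leave aside $W_J\cong\SSS_n$ in types $B$ and $D$, and $J=A_2$ in $D_4$. Up to symmetry, $W_J=E_J\rtimes H$, where $E_J\le E$ and $H$, $D$ are as in Lemma \ref{stab}. We claim that if $\epsilon$ has an orbit of odd length and $\epsilon_{E_J}$ is $D$-invariant, then so is $\epsilon$.

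In type $B$, either $a=1$ and $D$ fixes the first point, or $n=2^k$ and $\epsilon$ is $\SSS_n$-invariant. In type $D$, let $\Omega$ consist of the last $n-a$ points, and let $\epsilon=\{X,X^c\}$. Then $D$ preserves the pair $\{X\cap\Omega,X^c\cap\Omega\}$.

If $n=2^k$, then $\epsilon$ is trivial or a halving, and $D$ preserves $X\cap\Omega$ because $|\Omega|$ is odd. As $a<n/2$, the set $\Omega$ contains a $D$-orbit of length $n/2$. So if $\epsilon$ is a halving, this orbit is $X$ or $X^c$. If $n$ is not a power of $2$, then $a=1$ and $\binom n{|X|}$ is odd. Were the two sets interchanged by an element of $D$, the number of halvings of $\Omega$ would be odd, so $n=2^k+1$. But $\binom{2^k+1}{2^{k-1}}$ is even for $k\ge2$. This proves the claim.

By Lemma \ref{stab}(ii), exactly one constituent $\xi$ is $D$-invariant. By the claim, its restriction $\xi_0$ is the only $D$-invariant constituent of $\chi_{TE_J}$, and no other constituent of $\chi_{TE}$ restricts to $\xi_0$. Hence the odd-degree constituents of $\chi_{T\rtimes W_J}$ lie over $\xi_0$, and correspond to those of $\phi_{Y\cap H}$. Now apply Lemma \ref{stab}(iii).

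\smallskip
(b) Let $W_J=\SSS_n$; in type $D$ this covers both classes, by symmetry. Then $W_J$ is transitive on the orbit of $\theta$, and we must show that $\phi^{Y_\theta}$ has a unique odd-degree constituent.

If $n=2^k$, then $Y$ is canonical in $\SSS_n$ by \cite{G} and Lemma \ref{over}. So even $\phi^{\SSS_n}$ has a unique odd-degree constituent. If $n=2^k+1$, then $Y_\epsilon$ is $\SSS_n$ or $\SSS_{n-1}$. By Lemma \ref{stab}(i), $Y_\theta$ is $\SSS_n$ or fixes the unique point fixed by a Sylow $2$-subgroup of $Y$. Hence $Y=Y_\theta$ or $(Y,Y_\theta)=(\SSS_{n-1},\SSS_n)$, and \cite{APS1} applies.

\smallskip
(c) Let $W=W(D_4)$ and $W_J=\SSS_3$. The nonlinear odd-degree characters of $W$ have degree $3$, and restrict as $1+2$. If $W(\theta)\ne W$, then $W(\theta)$ is a Sylow $2$-subgroup, and $W_J$ is transitive on its three cosets. So Proposition \ref{weyl}(iii) holds.
\end{proof}

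For the exceptional groups we need two tables from \cite{Al}. Write $[\lam.\mu]$ for the characters of $W(D_5)$. Restriction from $W(E_6)$ gives
\begin{equation}\label{e6}
\begin{aligned}
\phi_{15,4}&\mapsto[32.-]+[3.2],\qquad \phi_{15,5}\mapsto[4.1]+[3.11],\\
\phi_{20,2}&\mapsto[5.-]+[41.-]+[4.1]+[3.2],\\
\phi_{30,3}&\mapsto[4.1]+[3.2]+[31.1],\\
\phi_{81,6}&\mapsto[311.-]+[3.2]+[3.11]+[31.1]+[21.2]+[21.11].
\end{aligned}
\end{equation}
Up to the sign character, the odd-degree characters are $1,\phi_{15,4},\phi_{15,5},\phi_{81,6}$ in $W(E_6)$, and $1,[32.-],[4.1],[31.1]$ in $W(D_5)$. So $W(D_5)$ is canonical in $W(E_6)$.

Up to sign, $W(E_7)$ has sixteen odd-degree characters. Their restrictions to $W(E_6)$ have constituents of the following degrees:
\begin{gather*}
1;\quad 1+6;\quad 15;\quad 1+20;\quad 6+15;\quad 1+6+20;\quad 15+20\ \text{(twice)};\\
6+15+20+64;\quad 15+30+60;\quad 24+81;\quad 15+20+64+90;\\
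15+20+30+60+64;\quad 20+24+64+81;\\
30+60+64+80+81;\quad 30+60+64+80+81+90.
\end{gather*}
So $W(E_6)$ is good in $W(E_7)$.

Let $V$ and $V_J$ be the reflection representations of $W$ and $W_J$. In types $F_4,E_6,E_7,E_8$, the character $\mathrm{Sym}^2V-1$ is irreducible, of degree $9,20,27,35$ respectively. For maximal $J$,
\begin{equation}\label{sym}
(\mathrm{Sym}^2V-1)_{W_J}=\mathrm{Sym}^2V_J+V_J,\quad\text{which contains } 1+V_J.
\end{equation}

\begin{pro}\label{exc2}
Theorem {\rm B(ii)} holds for $W$ of exceptional type.
\end{pro}

\begin{proof}
We use Proposition \ref{weyl}(iii). Types $F_4$ and $E_8$ are excluded by \eqref{sym}, since $\dim V_J$ is odd.

In type $G_2$, all odd-degree characters of subgroups of $W$ are linear, and the orbits of odd length have length $1$ or $3$. A reflection has exactly one fixed point on each of them. The three characters of order $2$ of $T/\ZB(G)$ form an orbit, so $W_J=1$ is not good.

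In type $E_6$, the index $|W(\theta):W^\circ(\theta)|$ is odd. So a stabilizer of odd index is $W$ or $W(D_5)$, and the latter occurs, from the $27$ minuscule weights modulo $2$. The orbit lengths of $W_J$ on these $27$ points are
$$\begin{array}{lll}
D_5:\ 1,10,16; & A_5:\ 6,6,15; & A_4A_1:\ 2,5,10,10;\\
A_2A_2A_1:\ 3,3,6,6,9; & D_4:\ 1,1,1,8,8,8.&
\end{array}$$
Thus $J=D_5$ is good by \eqref{e6}, and the last two cases are not. For $A_5$ and $A_4A_1$, the odd orbit has stabilizer $W(A_3A_1)$. On it, the reflection character of $W(D_5)$ splits as $1+1+3$, so these are not good either.

In type $E_7$, a stabilizer of odd index contains $-1$. So $\theta$ is dual to an element whose image in the adjoint group has order at most $2$. Hence $W^\circ(\theta)$ has type $E_7$, $D_6A_1$, $A_7$ or $E_6$, and only the first two give odd index. The second occurs, from the $63$ pairs of roots modulo $2$. On these, $W(E_6)$ has orbits of lengths $27$ and $36$. The stabilizer for the first is $W(D_5)$, which is good in $W(D_6)\times W(A_1)$ by Proposition \ref{suff}. So $J=E_6$ is good.

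Conversely, restricting $V$ shows that a good $J$ is maximal and has only components of even rank. For $D_6$, we have $\mathrm{Sym}^2V_J=1+5+15$ in \eqref{sym}. For $A_6$ and $A_4A_2$, the $63$ points split as $7+21+35$ and $3+5+10+15+30$. So none of these is good.
\end{proof}

\begin{proof}[Proof of Theorems {\rm A} and {\rm B} for $p=2\ne r$]
Theorem B(ii) follows from Propositions \ref{weyl}, \ref{nec}, \ref{suff} and \ref{exc2}. In type ${}^2G_2$ we have $\CB_U(S)\ne1$.

Suppose that $G$ satisfies (Sp) and that $P$ is good. The unipotent characters of $G$ and $L$ have the same degrees and branching as in $CSp_{2n}(q)$, so $W_J$ is good in $W$. If $L$ has a factor $GL_a(q)$ with $a$ odd, then $S$ acts by $\pm1$ on a line of its natural module. It then centralizes a transvection in $U$, contrary to Lemma \ref{stein}. By Proposition \ref{nec}, only $n=2^k\ge2$, $I=\{n\}$ remains.

In that case $U$ is the symmetric square of the natural module of $GL_n(q)$. The Sylow $2$-subgroup of the torus $GL_1(q^2)^{n/2}$ has no trivial weight on it. So $\CB_U(S)=1$. All roots of $L$ are short, so Propositions \ref{weyl} and \ref{suff} show that $P$ is good. This proves Theorem B(iii).

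Among the good subgroups, $|W:W_J|$ is odd only for $\SSS_{n-1}<\SSS_n$ with $n$ odd, and for $W(D_5)<W(E_6)$. In the first case, Lemma \ref{stab}(i) shows that each $W_J(\theta)<W(\theta)$ arises by replacing a direct factor $\SSS_m$, with $m$ odd, by $\SSS_{m-1}$. In the second, either $W(\theta)=W$ or $W_J(\theta)=W(\theta)$. The last assertion of Proposition \ref{weyl}, with Lemma \ref{over}, gives Theorem A.
\end{proof}

\section{Linear groups and odd primes}\label{lin}
In this section and the next, $p\ne r$ is odd and $e$ is the order of $q$ modulo $p$. Put $[k]=(q^k-1)/(q-1)$. For $k>1$, the prime $p$ divides $\Phi_k(q)$ exactly when $k=dp^j$ for some $j\ge0$.

\begin{thm}\label{typeA}
Let $G$ have type $A_{n-1}$. If $P$ is good, then case {\rm(i)} of Theorem {\rm A} holds. In that case, $P$ is canonical.
\end{thm}

Call $\lam\vdash n$ {\em admissible} if the unipotent character $\varphi^\lam$ has $p'$-degree. Let $w_k(\lam)$ be the $k$-weight of $\lam$. By the hook formula, $\varphi^\lam(1)$ is a power of $q$ times $\prod_{k>1}\Phi_k(q)^{\lfloor n/k\rfloor-w_k(\lam)}$. So $\lam$ is admissible if and only if $w_h(\lam)=\lfloor n/h\rfloor$ for all $h=dp^j$. Consequently, for any one such $h$,
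\begin{equation}\label{adm}
\parbox{0.84\textwidth}{$\lam$ is admissible if and only if its $h$-core is admissible of size less than $h$, and its $h$-quotient labels a $p'$-character of $C_h\wr\SSS_{\lfloor n/h\rfloor}$.}
\end{equation}
The next lemma adapts the abacus argument of \cite{APS1,GLM}, where $d=p$.

\begin{lem}\label{abacus}
Let $n\equiv1\pmod d$. If $(n-1)/d$ is a sum of distinct powers of $p$ (possibly empty), then each admissible $\lam\vdash n$ contains exactly one admissible $\lam^*\vdash n-1$, and $\lam^*$ determines $\lam$. Otherwise, some admissible $\lam$ contains two.
\end{lem}

\begin{proof}
For the first claim we use induction, the case $n=1$ being trivial. Let $h=dp^j$ be the largest term of $n-1$, so that $h<n<2h$. Then $\lam$ has $h$-weight $1$; let $\bar\lam$ be its $h$-core. Let $\delta_i$ be the number of removable nodes of $h$-residue $i$ minus the number of addable ones. It is the same for $\lam$ and $\bar\lam$.

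Removing a node of residue $i$ changes the weight by $\delta_i-1$. If $\delta_i=1$, then a partition of weight at most $1$ has exactly one removable node of residue $i$. Removing that node interchanges two runners of the abacus. All partitions of $n-h-1$ are $h$-cores. So $\mu\mapsto\bar\mu$ is a bijection from the partitions $\mu\subset\lam$ of $n-1$ of weight $1$ to the partitions of $n-h-1$ contained in $\bar\lam$. Moreover, $\mu$ and $\bar\lam$ determine $\lam$. Now apply \eqref{adm} and induction.

For the second claim, choose $h=dp^j$ such that $n=uh+m$, with $1\le m<h$ and $u\not\equiv0,1\pmod p$. Let $\lam=(n-h,m,1^{h-m})$. Its $h$-core is $(m)$, and the nonempty components of its $h$-quotient are $(u-1)$ and $(1)$. Removing a node from the first row, or from the first column, gives a partition with core $(m-1)$. Its only nonempty quotient component is $(u-1,1)$, or $(u)$, respectively. The three quotients have degrees $u$, $u-1$ and $1$, so all three partitions are admissible.
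\end{proof}

\begin{proof}[Proof of Theorem \ref{typeA}]
Suppose that $P$ is good and maximal, with blocks of sizes $a$ and $b$. In (a) and (b) we show that $n\equiv1\pmod d$ and $\min(a,b)=1$.

\smallskip
(a) Let $e=1$, and use Proposition \ref{weyl}. Restricting $V_n$ shows that $n\equiv1$ or $a\equiv b\equiv1\pmod p$. So $p\nmid n$, and by \eqref{theta} exactly one of $a,b$ is divisible by $p$, say $a$. Thus $n\equiv1\pmod p$, and $\SSS_a\times\SSS_{b-1}$ is good in $\SSS_{n-1}$. Restricting $V_{n-1}$ now gives $b=1$. The subgroup with $I=\{1,n-1\}$ has two fixed points on $\SSS_n/\SSS_{n-1}$, so it is not good.

\smallskip
(b) Let $e>1$. Since $\CB_U(S)=1$, at most one block size is not divisible by $e$. This excludes $I=\{1,n-1\}$, and we may assume that $e\mid a$. The character $(n-1,1)$ has degree $q[n-1]$, and its restriction has the $p'$-constituents $(a)\otimes(b)$ and $(a-1,1)\otimes(b)$. So $n\equiv b\equiv1\pmod e$.

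Suppose that $b>1$. Up to powers of $q$, the characters $(n-2,2)$, $(n-2,1,1)$ and $(n-3,2,1)$ have degrees
$$[n][n-3]/[2],\qquad [n-1][n-2]/[2],\qquad [n][n-2][n-4]/[3].$$
If $e\ge3$, then $(n-2,2)$ is admissible and has the same two constituents as above.

Let $e=2$, so that $\lam=(n-3,2,1)$ is admissible. If $b\ge5$, then one of $(b-2,2)$ and $(b-2,1,1)$ is admissible; call it $\nu$. Then $\lam$ contains $(a)\otimes\nu$ and $(a-1,1)\otimes\nu$. If $b=3$ and $a\ge4$, then $\lam$ contains $(a-1,1)\otimes(3)$ and $(a-1,1)\otimes(1^3)$. If $(a,b)=(2,3)$, then the admissible partition $(3,1,1)$ contains $(1^2)\otimes(3)$ and $(2)\otimes(1^3)$. Each case is a contradiction, so $b=1$.

By Lemma \ref{over}, every good $P$ is therefore maximal, with $L$ of type $A_{n-2}$. Lemma \ref{abacus} gives the condition on $(n-1)/d$.

\smallskip
(c) Assume now that this condition holds. Then $p\nmid\gcd(n,q-1)$, so by \eqref{isog} we may take $G=G^*=GL_n(q)$. The natural module is the sum of an $S$-invariant line $M_0$ and irreducible $S$-modules $M_i$ of distinct dimensions $dp^{j_i}>1$. Hence $\CB_U(S)=1$ and $\NB_G(S)\le L$.

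Let $\chi\in\EC(G,s)$ have $p'$-degree. Then $s$ is $p$-central, so we may take $s\in\CB_G(S)$. By Burnside's fusion lemma, the class of $s$ contains only one $p$-central class of $L$. So all $p'$-constituents of $\SR^G_L\chi$ lie in $\EC(L,s)$.

Let $c$ be the eigenvalue of $s$ on $M_0$, and $m$ its multiplicity. The eigenspace is the sum of $M_0$ and some of the $M_i$, so $(m-1)/d$ is a sum of distinct powers of $p$. In the notation of \cite[\S2]{GKNT}, write $\chi=S(c,\lam)\circ\beta$, where $\lam\vdash m$ is admissible and $\beta$ does not involve $c$. The part of $\SR^G_L\chi$ in $\EC(L,s)$ is
$$\sum_{\mu\subset\lam,\ \mu\vdash m-1}S(c,(1))\otimes\bigl(S(c,\mu)\circ\beta\bigr).$$
A summand has $p'$-degree exactly when $\mu$ is admissible. By Lemma \ref{abacus}, there is exactly one such summand, and it determines $\chi$. Lemmas \ref{stein} and \ref{over} complete the proof.
\end{proof}

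\section{The remaining groups at odd primes}\label{rest}
We first establish the correspondences in types $D_n$ and $E_6$.

\begin{lem}\label{unip}
Let $\ZB(\GC)$ be connected and $S^*\in\Syl_p(L^*)$. Suppose that $\CB_U(S)=1$ and $\NB_{G^*}(S^*)\le L^*$. Suppose also that each semisimple $s\in\CB_{G^*}(S^*)$ is central or satisfies $\CB_{\GC^*}(s)\le\LC^*$. If $\chi\mapsto\chi^*$ is well defined and injective on unipotent $p'$-characters, then $P$ is canonical.
\end{lem}

\begin{proof}
The index of $P$ is prime to $p$. As in part (c) above, a $p'$-character $\chi$ lies in $\EC(G,s)$ with $s\in\CB_{G^*}(S^*)$, and all $p'$-constituents of $\SR^G_L\chi$ lie in $\EC(L,s)$. If $s$ is central, then $\chi$ is a unipotent character times a linear one. Otherwise $R^G_L$ is a bijection $\EC(L,s)\to\EC(G,s)$, by \cite[13.25]{DM}. In both cases $\chi^*$ exists, is unique and determines $\chi$.
\end{proof}

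\begin{pro}\label{DE}
In cases {\rm(ii)} and {\rm(iii)} of Theorem {\rm A}, $P$ is canonical.
\end{pro}

\begin{proof}
By \eqref{isog}, we may take $\ZB(\GC)$ connected and $[\GC,\GC]$ simply connected. We verify the hypotheses of Lemma \ref{unip}, computing modulo centers in $G$ and $G^*$.

\smallskip
(a) In case (ii), $n=ep^k$ is odd. Write the natural orthogonal module as $X\oplus X'$, with $X$ and $X'$ totally singular and dual to each other. A Sylow $p$-subgroup of $GL(X)$ is irreducible on $X$, with endomorphism field $\FF_{q^e}$. Since $e$ is odd, a central element of order $p$ has no common eigenvalue on $X$ and $X'$. So this Sylow subgroup has no fixed points on $U\cong\Lambda^2X$. Its normalizer permutes $X$ and $X'$, and cannot interchange them because $n$ is odd.

A similitude $s$ that centralizes it acts on $X$ as some $z\in\FF_{q^e}$. Let $c\in\FF_q$ be its multiplier. The roots outside $\LC^*$ take the values $(z^{q^i}z^{q^j}/c)^{\pm1}$ on $s$. If one of these is $1$, then a Galois automorphism of odd order interchanges $z$ and $c/z$. So $z^2=c$, whence $z\in\FF_q$ and $s$ is scalar.

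Since $p\mid\Phi_n(q)$, the degree polynomial of a unipotent $p'$-character $\chi$ is not divisible by $\Phi_n$. By the hook formula for symbols \cite[\S4.4]{GM}, its symbol has an $n$-hook. Thus $\chi$ lies in the principal series, with label $\{\lam,\emptyset\}$ for a hook $\lam\vdash n$. Then $\SR^G_L\chi=\varphi^\lam$, as required.

\smallskip
(b) In case (iii), $e=8$. The centralizer of a Sylow $p$-subgroup is a maximal torus of type $w$, where $w$ is a Coxeter element of $W(D_5)$. We have $\CB_W(w)=\langle w\rangle\le W_J$. This gives the conditions on $\CB_U(S)$ and $\NB_{G^*}(S^*)$.

The characteristic polynomial of $w$ is $\Phi_1\Phi_2\Phi_8$. A root outside $D_5$ projects to a half-spin weight, so it has a nonzero component in each of the three rational summands. Hence a $w$-stable closed subsystem containing such a root has rank $6$. The subsystems $A_5A_1$ and $3A_2$ are stabilized by no element of order $8$. This gives the condition on $\CB_{\GC^*}(s)$.

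The unipotent $p'$-characters of $G$ are $\phi_{1,0}$, $\phi_{30,3}$, $\phi_{81,6}$, their three duals, and $D_{4,1}$, $D_{4,\epsilon}$. Those of $L$ are the six labelled by the $\Lambda^iV_J$, and the two in the $D_4$-series. Here $\Lambda^1V_J=[4.1]$ and $\Lambda^2V_J=[3.11]$. By \eqref{e6}, the first six characters of $G$ go to $\Lambda^iV_J$ with $i=0,1,2,5,4,3$. The last two correspond to the linear characters of the relative Weyl group $\SSS_3$, which have distinct restrictions to $\SSS_2$.
\end{proof}

\begin{pro}\label{class}
Let $G$ be of classical type other than $A_{n-1}$. If $P$ is good, then case {\rm(ii)} of Theorem {\rm A} holds.
\end{pro}

\begin{proof}
For even $q$, we identify types $B_n$ and $C_n$. It suffices to treat the stabilizer of a totally singular subspace $X$ of dimension $a$ in the natural module $X\oplus X'\oplus M$. In type $D_n$ we allow $a=n-1$, which covers $I=\{n-1,n\}$. Write $\Is$ for isometry groups.

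Let $g$ be the minimal polynomial of a primitive $p$th root of unity $\zeta$ over the field of the natural module, and let $f=\deg g$. Let $g^*$ be the minimal polynomial of $\zeta^{-1}$, or of $\zeta^{-q}$ in the unitary case.

\smallskip
(a) The group $U$ has two layers. One is $X\otimes M$. The other is the space of Hermitian, symmetric or alternating forms on $X'$, for $G$ unitary, symplectic or orthogonal respectively. Let $S_1\in\Syl_p(GL(X))$ and $S_0\in\Syl_p(\Is(M))$. By Lemma \ref{stein}, $S_1\times S_0$ has no fixed points on either layer.

The fixed space of $S_1$ on $X$ has dimension $a-f\lfloor a/f\rfloor$. If $g=g^*$ and $a\ge f$, then $S_1$ lies in a unitary group of dimension $\lfloor a/f\rfloor$ over an extension field, so it fixes a nonzero form of the relevant kind. Also, $S_0$ has fixed vectors on an orthogonal space of odd dimension. Hence one of the following holds:
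\begin{enumerate}[\rm(1)]
\item $g\ne g^*$ and $f\mid a$;
\item $G$ has type $D_n$ or ${}^2D_n$, $f>1$, $a\equiv1\pmod f$, $\CB_M(S_0)=0$, and either $g\ne g^*$ or $a=1$.
\end{enumerate}

\smallskip
(b) In both cases $p\nmid|\ZB(G_{sc})|$. So we may construct elements of order $p$ in $G^*$, and test their conjugacy, in the connected isometry group of the dual type. We keep the notation $X\oplus X'\oplus M$ for its natural module.

Consider elements of order dividing $p$ whose eigenvalues other than $1$ are roots of $gg^*$. By the order formulas, such an element is $p$-central if the isometry group of its fixed space is a $p'$-group. Choose such an element $t_0\in\Is(M)$ with minimal fixed space. Choose $x\in GL(X)$ of order dividing $p$, with $g$ occurring $\lfloor a/f\rfloor$ times in its characteristic polynomial and all other eigenvalues $1$. Put $t=(x,t_0)\in L^*$.

The fixed space of $t$ is that of $t_0$ in case (1), and a hyperbolic plane in case (2). So $t$ is $p$-central in both $L^*$ and $G^*$. Let $y$ be an isometry interchanging $X$ and $X'$. Then $t^y$ is also $p$-central in both groups.

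If $a\ge f$, then $t$ and $t^y$ have different eigenvalues on $X$, so they are not $L^*$-conjugate. They are $G^*$-conjugate, except possibly in even-dimensional orthogonal groups when $a$ is odd. There we can multiply $y$ by a reflection of $M$ if $M\neq0$, or by a reflection centralizing $t$ in case (2). So Lemma \ref{fusion} leaves only case (1) in type $D_n$ with $a=n$ odd.

If $a=1<f$, take $y$ in the connected group, so that it acts on $M$ by an improper isometry. Now $t_0$ has no eigenvalue $\pm1$, so no improper isometry centralizes it. Thus $t$ and $t^y$ are not $L^*$-conjugate, contrary to Lemma \ref{fusion}.

\smallskip
(c) In the remaining case, $f=e$ and $n=ew$ is odd. If $w$ is not a power of $p$, choose an even $u$ with $0<u<w$ and $p\nmid\binom wu$. A semisimple element of $GL(X)$ with characteristic polynomial $g^{w-u}(g^*)^u$ is $p$-central. It is conjugate to $t$ in $G^*$ but not in $L^*$, a contradiction. So $w$, and hence $n/d$, is a power of $p$.
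\end{proof}

\begin{pro}\label{exc}
Let $G$ be of exceptional type, including ${}^3D_4$ and the Suzuki and Ree groups. If $P$ is good, then case {\rm(iii)} of Theorem {\rm A} holds.
\end{pro}

\begin{proof}
First let $P$ be maximal.

\smallskip
(a) Suppose that $e=1$, and use Proposition \ref{weyl}. In rank $1$, a character of order $p$ of $T/\ZB(G)$ is inverted by $W$. In rank $2$, the reflection character splits on $W_J$. The group $W(F_4)$ maps onto $\SSS_3\times\SSS_3$, and one of the two resulting characters of degree $2$ splits on $W_J$. So none of these is good.

Let $W=W(E_l)$. If $p\mid l$, then \eqref{sym} shows that $W_J$ is not good. Otherwise, restricting $V$ shows that $p$ divides the rank of every component of $J$. This leaves $(l,p)=(6,5)$, $(7,3)$ and $(8,7)$. The weight lattice modulo $p$ then embeds in $\Irr(T)$, and gives a $W$-orbit of length $27$, $56$ or $240$ respectively. The $W_J$-orbits of $p'$-length in it have the following lengths:
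$$\begin{array}{llll}
E_6: & D_5:\ 1,16; & A_5:\ 6,6;&\\
E_7: & E_6:\ 1,1; & A_6:\ 7,7; & D_6:\ 32;\\
E_8: & E_7:\ 1,1; & D_7:\ 64,64; & A_7:\ 8,8.
\end{array}$$
For $D_6$ the stabilizer is $W(A_5)<W(E_6)$, which we have just seen is not good for $p=3$. Hence $e>1$.

\smallskip
(b) Since $\CB_U(S)=1$, the group $S$ is not central, and each $L$-invariant section of $U$ has order congruent to $1$ modulo $p$. This excludes ${}^2B_2$ and ${}^2G_2$. It also excludes ${}^2F_4$, where $(|U|,|\ZB(U)|)$ is $(q^{10},q)$ or $(q^{11},q^2)$.

In the other groups, $e$ divides the number of roots of $U$ at each level. The cases where these numbers have a common factor are listed below, with the values of $e$ for which $S$ can be noncentral.
$$\begin{array}{llll|llll}
G&L&\text{levels}&e&G&L&\text{levels}&e\\ \hline
F_4&A_1\tilde A_2&12,6,2&2&E_7&D_5A_1&32,10&2\\
{}^2E_6&{}^2D_4&16,8&2,4,8&E_7&E_6&27&3,9\\
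E_6&D_5&16&2,4,8&E_8&D_7&64,14&2\\
E_6&A_4A_1&20,5&5&E_8&A_7&56,28,8&2,4\\
E_7&A_6&35,7&7&E_8&A_6A_1&42,35,14,7&7\\
E_7&A_4A_2&30,15,5&5&E_8&A_4A_3&40,30,20,10,4&2
\end{array}$$

In several cases $S$ has fixed points on a layer. For $(F_4,A_1\tilde A_2)$, take the symmetric square of the natural $SL_3$-module. For $(E_8,A_7)$ and $(E_8,A_4A_3)$, take the exterior square of the natural $SL_8$- or $SL_5$-module. For $(E_7,D_5A_1)$, $(E_8,D_7)$, and $({}^2E_6,{}^2D_4)$ with $e\le4$, take the natural orthogonal module. Here $p$ does not divide $q^5-1$, $q^7-1$ or $q^4+1$, respectively.

Next consider the cases with $G$ of type $E_7$ or $E_8$ and $e\in\{5,7,9\}$, and ${}^2E_6$ with $e=8$. A Sylow $p$-subgroup of $O^{r'}(G^*)$ is cyclic and lies in $L^*$. The group of automorphisms induced on it by $G^*$ has order $2e$, or $8$ for ${}^2E_6$. That induced by $L^*$ has half this order \cite{BMM}. This contradicts Lemma \ref{fusion}.

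Four further cases are excluded by a unipotent character $\chi$. Its Harish-Chandra restriction contains $1_L$ and the character $\psi$ shown below, and both $\chi$ and $\psi$ have $p'$-degree.
$$\begin{array}{lll|ll|ll}
G&L&e&\chi&\chi(1)&\psi&\psi(1)\\ \hline
E_7&E_6&3&\phi_{7,1}&q\Phi_7\Phi_{12}\Phi_{14}&\phi_{6,1}&q\Phi_8\Phi_9\\
E_6&A_4A_1&5&\phi_{6,1}&q\Phi_8\Phi_9&\mathrm{St}_{A_1}&q\\
E_6&D_5&4&\phi_{6,1}&q\Phi_8\Phi_9&[4.1]&q\Phi_5\Phi_6\\
E_6&D_5&2&\phi_{20,2}&q^2\Phi_4\Phi_5\Phi_8\Phi_{12}&[3.2]&q^2\Phi_5\Phi_8
\end{array}$$
Only $(E_6,D_5)$ with $e=8$ is left. By Lemma \ref{over}, a nonmaximal good subgroup would then have $L$ of type $D_4$. But in that case $S$ is central.
\end{proof}

\section{The defining characteristic}
Now let $p=r$, and suppose that $P$ is maximal, with $I=\{\al\}$. The double coset argument below is a variant of the standard one for Gelfand--Graev characters; compare \cite[\S8.1]{C}.

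\begin{lem}\label{gg}
Let $K\subseteq\Delta$ be connected and contain $\al$. Let $t\in L_K^*$ be semisimple and regular in $\LC_K^*$. Then $(\sigma^G_t)_P$ has a $p'$-constituent that is nontrivial on $U$. In particular, if $t$ is $G^*$-conjugate into $L^*$, then $P$ is not good.
\end{lem}

\begin{proof}
Let $K'$ consist of the nodes that are neither in $K$ nor adjacent to it. Put $Q=P_{K'}\le P$ and $M=L_{K\cup K'}$. Then $O^{p'}(M)$ is the central product of $M_1=O^{p'}(L_K)$ and $M_2=O^{p'}(L_{K'})$.

By \eqref{ss}, $\SR^G_M\sigma^G_t$ contains $\sigma_t^M$, whose Harish-Chandra restriction contains $\sigma_t^{L_K}$. The latter occurs in a Gelfand--Graev character. Hence the inflation of $\sigma_t^M$ lies over a linear character $\lam$ of $U_0$ which is nontrivial on $X_\gam$ exactly for $\gam\in K$.

Choose a constituent $\sigma_1\otimes\sigma_2$ of $\sigma^M_t$ on $M_1M_2$ lying over $\lam$. It has $p'$-degree. So $\lam_{U_0\cap M_1}\otimes\sigma_2$ inflates to a $p'$-constituent of $\sigma_t^G$ on $U_0M_2=O^{p'}(Q)$. Therefore $(\sigma^G_t)_Q$ has a $p'$-constituent $\eta$ over $\lam$.

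We show that $\eta^P$ is irreducible. By the Bruhat decomposition and Mackey's formula, $[\lam^P,\lam^P]$ counts the elements $\dot w\in P$, lifting elements $w\in W_J$, such that $\lam={}^{\dot w}\lam$ on $U_0\cap{}^{\dot w}U_0$. For such $w$ and for $\gam\in K$, the root $w\gam$ is negative or lies in $K$.

Suppose that $w\in W_{J'}$ for some $J'\subseteq J$, and that $\gam\in K\setminus J'$. Then $w\gam$ has $\gam$-coefficient $1$, so $w\gam=\gam$. As $\gam$ is antidominant for $J'$, it follows that $w\in W_{J''}$, where $J''$ is obtained from $J'$ by deleting the neighbors of $\gam$. Starting with $\gam=\al$ and using the connectedness of $K$, we get $w\in W_{K'}$.

Thus $[\lam^P,\lam^P]=[\lam^Q,\lam^Q]$, so every irreducible constituent of $\lam^Q$ induces irreducibly to $P$. Now $\eta^P$ has $p'$-degree, lies under $\sigma^G_t$, and is nontrivial on $X_\al\le U$. If $t$ is conjugate into $L^*$, then \eqref{ss} provides a second $p'$-constituent, trivial on $U$.
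\end{proof}

\begin{pro}\label{defin}
Let $p=r$. If a proper parabolic subgroup is good, then case {\rm(iv)} of Theorem {\rm A} holds. In that case, it is canonical.
\end{pro}

\begin{proof}
By Lemma \ref{over}, it suffices to consider maximal subgroups $P$.

\smallskip
(a) Take $K=\{\al\}$. The torus $T^*$ contains an element that is regular in $\LC_K^*$, unless $L_K$ has type $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$, ${}^2B_2(2)$ or ${}^2G_2(3)$. For $A_1(3)$, apply Lemma \ref{roots} to $G^*$ and the prime $2$. It gives such an element unless $G^*$ satisfies (Sp) and $\al$ corresponds to a long root of $G^*$. In rank $1$, Lemma \ref{gg} therefore leaves exactly the groups in (iv).

By \eqref{isog}, it is enough to check the following five groups. For $\SSS_2<\SSS_3$, $C_4<5{:}4$ and $\SSS_3<\SSS_4$, the $p'$-characters restrict irreducibly and bijectively. For $C_3\times Q_8<SU_3(2)$, there are twelve odd-degree characters on each side, and those of degree $3$ restrict as $1+2$. For $9{:}6<{}^2G_2(3)$, there are nine $3'$-characters on each side, and those of degrees $7$ and $8$ restrict as $1+6$ and $2+6$. So all five are canonical.

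\smallskip
(b) Let the rank be at least $2$. If $\al$ is $W$-conjugate to another simple root $\beta$, take $K=\{\al\}$ and any regular semisimple $t\in L_K^*$. Then $t$ is conjugate into $L^*_{\{\beta\}}\le L^*$.

Apart from the four types in (c), only the last node of the following groups remains. In each case we take $t\in L^*_{K\setminus\{\al\}}$.
\begin{itemize}
\item For $G^*$ of type $C_n(3)$, let $K$ be the last two nodes, and let $t\in GL_2(3)$ have order $8$.
\item For ${}^2A_m(2)$ with $m\ge3$, let $K$ be the last two nodes, and let $t\in SL_2(4)$ have order $5$.
\item For $B_n(2)$ or $C_n(2)$ with $n\ge3$, let $K$ be the last three nodes, and let $t\in SL_3(2)$ have order $7$.
\end{itemize}
In each case $t$ has distinct eigenvalues on the natural module of $\LC_K^*$. So it is regular, and Lemma \ref{gg} applies.

\smallskip
(c) There remain $B_2(2)$, $G_2(2)$, ${}^2F_4(2)$ and ${}^3D_4(2)$, where we may assume that $\ZB(G)=1$. Since $B=\NB_G(U_0)$, the McKay theorem for $p=2$ \cite{MS} gives $|\Irr_{2'}(G)|=|\Irr_{2'}(P)|$. So a good $P$ would be canonical.

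In the first three groups, $(1_P)^G$ has a constituent of degree $9$, $21$ or $351$ respectively \cite{At}. Hence $\chi\mapsto\chi^*$ is not injective. The group ${}^3D_4(2)$ has three classes of regular elements of order $13$. Apply the proof of Lemma \ref{gg} to them with $K=\Delta$. Here $T$ acts regularly on the possible characters $\lam$, so $\eta=\lam^B$ is the same for all three. Thus three odd-degree characters of $G$ have the odd-degree constituent $\lam^P$, again a contradiction.
\end{proof}

\begin{proof}[Completion of the proofs of Theorems {\rm A} and {\rm B}]
The case $p=2\ne r$ was settled in Section 3. In every other case, Theorem \ref{typeA} and Propositions \ref{class}, \ref{exc} and \ref{defin} show that a good subgroup is listed in Theorem A. Theorem \ref{typeA} and Propositions \ref{DE} and \ref{defin} show that the listed subgroups are canonical. This proves Theorems A and B(i).
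\end{proof}

\end{document}
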